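\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\title{A computer-free proof that the circumspheres\\ of the icosahedron and the great icosahedron\\ require five colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Voronov, Neopryatnaya and Dergachev proved that the spheres of radii $\cos\frac{\pi}{10}$ and $\cos\frac{3\pi}{10}$ have no 4-coloring without a monochromatic unit distance. They used a computer to check two graphs, on 372 and 972 vertices. We give one elementary proof for both radii. A 4-coloring of either sphere yields an odd map to the vertices of a cuboctahedron. A short table shows that such a map takes equal values at any two points a certain distance apart, which is impossible.
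\end{abstract}

\section{Introduction}

For $X\subseteq\mathbb{R}^n$, let $\chi(X)$ be the least number of colors in a coloring of $X$ with no two points of the same color at Euclidean distance 1. No regularity of the color classes is assumed. The Hadwiger--Nelson problem asks for $\chi(\mathbb{R}^2)$. De Grey \cite{deGrey} proved $\chi(\mathbb{R}^2)\geq5$ with the help of a computer, and Parts \cite{Parts} found a proof that a person can check. Recent preprints announce $\chi(\mathbb{R}^2)\geq6$ \cite{OpenAI} and the equality of the ordinary and measurable chromatic numbers of $\mathbb{R}^n$ for $n\geq4$ \cite{Davies}.

Less is known for the sphere $S^2(r)\subset\mathbb{R}^3$ of radius $r$; see Table~\ref{known}. The bound 5 at the radii
\[
r_1=\cos\frac{\pi}{10},\qquad r_2=\cos\frac{3\pi}{10}
\]
is due to Voronov, Neopryatnaya and Dergachev \cite{VND}. Their proof, the only one we know of, uses a separate graph for each radius. The graphs have 372 and 972 vertices, with coordinates of algebraic degree up to 8, and the absence of a 4-coloring is established by computer search.

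\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
$r$ & $\chi(S^2(r))$ & Source\\
\hline
$r>1/2$ & $\geq4$ & \cite{CV1}; \cite{Simmons} for $r\geq1/\sqrt3$\\
$1/2<r\leq0.563\ldots$ & $=4$ & \cite{CV2}\\
$r=\sqrt2/2$ & $=4$ & \cite{Simmons,GZ}\\
$r=r_1,\ r_2$ & $\geq5$ & \cite{VND}\\
\hline
\end{tabular}
\caption{Some known results for two-dimensional spheres.}
\label{known}
\end{table}

Can this search be replaced by an argument that can be read in full? We show that it can. Section~2 reduces both radii to a single problem. Section~3 contains the only case analysis, a table of 16 rows followed by eleven short deductions. Section~4 completes the proof. The geometry requires one angle, which is obtained from the intermediate value theorem.

Several ingredients come from earlier work. The 4-coloring of the icosahedron is unique up to symmetry \cite{Ballard}. This fact, its consequence that antipodal points have different colors, and the idea of turning an icosahedron about its six axes all appear in \cite{VND}. Our configuration agrees numerically with a part of the 372-vertex graph, as explained in Section~5. The last step, a contradiction from a forced monochromatic pair, is the usual argument behind the Moser spindle. Everything needed for the theorem is proved below.

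\section{From four colors to the cuboctahedron}

Let $S$ be the unit sphere and $s=1/\sqrt5$. For $p,q\in S$, the points $rp$ and $rq$ are at distance 1 exactly when $p\cdot q=1-1/(2r^2)$. This value is $s$ for $r=r_1$ and $-s$ for $r=r_2$.

By an \emph{icosahedron} we mean the vertex set $I$ of a regular icosahedron inscribed in $S$. Two vertices that are neither equal nor antipodal have inner product $\pm s$, and every pair of points with inner product $\pm s$ lies in an icosahedron. For $\sigma=\pm s$, let $G_\sigma(I)$ be the graph on $I$ joining the pairs with inner product $\sigma$. A vertex $p$ has five neighbors $q_m$, $m\in\mathbb{Z}_5$. We number them in \emph{cyclic order}: consecutive ones differ by a rotation about $p$ through $72^\circ$ if $\sigma=s$, and through $144^\circ$ if $\sigma=-s$. In both cases $I=\{\pm p,\pm q_0,\dots,\pm q_4\}$, and the edges are
\begin{equation}\label{edges}
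p\sim q_m,\qquad q_m\sim q_{m\pm1},\qquad q_m\sim -q_{m\pm2},
\end{equation}
together with their antipodal images.

Let $V$ be the vertex set of a cuboctahedron, namely the twelve vectors obtained from $(0,\pm1,\pm1)$ by permuting coordinates. Call a map $\rho\colon S\to V$ a \emph{labeling} if $\rho(-p)=-\rho(p)$ for all $p$ and
\[
p\cdot q=-s\quad\Longrightarrow\quad\rho(p)\cdot\rho(q)\in\{0,1\}.
\]
For an odd map $\rho$, the last condition is equivalent to
\begin{equation}\label{plus}
p\cdot q=s\quad\Longrightarrow\quad\rho(p)\cdot\rho(q)\in\{0,-1\}.
\end{equation}

\begin{prop}\label{reduce}
If $\chi(S^2(r_1))\leq4$ or $\chi(S^2(r_2))\leq4$, then a labeling exists.
\end{prop}

\begin{proof}
Let $\sigma=\pm s$, and let $c$ be a 4-coloring of $S$ in which points with inner product $\sigma$ have different colors. Consider an icosahedron, with notation \eqref{edges}. The color class of $p$ in it has at most three elements, and if it has three, they are $p$ and two nonconsecutive points $-q_m$. There are twelve vertices, so every class has exactly three elements. In particular, $c(p)\neq c(-p)$.

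The equalities $c(q_0)=c(-p)$ and $c(-q_0)=c(p)$ cannot both hold. Otherwise, after reversing the numbering if necessary, the class of $-p$ is $\{-p,q_0,q_2\}$. The triangle $q_3,q_4,-q_1$ misses this class. It also misses the color $c(p)$, because $q_3,q_4\sim p$ and $-q_1\sim-q_0$. This leaves only two colors for a triangle.

Let $e_1,\dots,e_4$ be the vectors $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, $(-1,-1,1)$, so that $e_i\cdot e_j=4\delta_{ij}-1$. Put
\[
\rho(p)=\tfrac12\bigl(e_{c(p)}-e_{c(-p)}\bigr)\in V.
\]
This map is odd. If $p\cdot q=\sigma$, then $c(p)\neq c(q)$ and $c(-p)\neq c(-q)$, so the preceding paragraph gives
\[
\rho(p)\cdot\rho(q)=-\delta_{c(p),c(-q)}-\delta_{c(-p),c(q)}\in\{0,-1\}.
\]
For $\sigma=s$ this is \eqref{plus}.

For $\sigma=-s$, compose $\rho$ with the odd map $V\to V$ that negates the coordinate cyclically preceding the zero coordinate. If two vectors have their zeros in different places, this map negates their inner product. If the zeros are in the same place, it preserves their inner product, which is even. Thus products in $\{0,-1\}$ become products in $\{0,1\}$, and the composition is a labeling.
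\end{proof}

We now name the labels that can occur next to a given label. The vectors of $V$ having inner product 0 or 1 with $x=(0,1,1)$ are
\[
\begin{array}{lll}
x_0=(0,-1,1),& x_1=(1,0,1),& x_2=(1,1,0),\\
x_3=(-1,1,0),& x_4=(-1,0,1),& x_\infty=(0,1,-1).
\end{array}
\]
The group $T$ generated by cyclic shifts of coordinates and changes of two signs acts simply transitively on $V$. For $v=gx$ with $g\in T$, put $v_i=gx_i$. The indices lie in $\mathbb{Z}_5\cup\{\infty\}$, with $-\infty=\infty$. Let $\mu$ be the reflection that negates the first coordinate. Then
\begin{equation}\label{sym}
(-v)_i=-v_{-i},\qquad (\mu v)_i=\mu(v_{-i}).
\end{equation}
For $v=x$ these identities are read off from the list, and they extend to all $v$ because $-\mathrm{id}$ and $\mu$ normalize $T$.

Let $\Gamma$ be the graph on $V$ joining each $v$ to $v_0,\dots,v_4$. It is the edge graph of the icosahedron formed by the cyclic shifts of $(0,\pm1,\pm\tau)$, with the golden ratio $\tau$ replaced by 1. Its edges are therefore given by \eqref{edges}, with $v,v_m$ in place of $p,q_m$.

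By a \emph{word} $a=a_0a_1a_2a_3a_4$ we mean one of the twenty sequences in Table~\ref{words}. They are the cyclic shifts of $01234$, of $\infty2143$, and of their reversals.

\begin{table}[ht]
\centering
$\begin{array}{|c|ccccc|}
\hline
j&0&1&2&3&4\\
\hline
A_j&01234&12340&23401&34012&40123\\
B_j&04321&10432&21043&32104&43210\\
C_j&\infty2143&3\infty214&43\infty21&143\infty2&2143\infty\\
D_j&\infty3412&2\infty341&12\infty34&412\infty3&3412\infty\\
\hline
\end{array}$
\caption{The twenty words. Positions are numbered from 0 to 4.}
\label{words}
\end{table}

\begin{prop}\label{pentagon}
Let $\rho$ be a labeling, let $q_0,\dots,q_4$ be the neighbors of $p$ in $G_{-s}(I)$ in cyclic order, and let $v=\rho(p)$. Then $\rho(q_m)=v_{a_m}$ for some word $a$.

Moreover, after composing $\rho$ with an orthogonal symmetry of $V$ and renumbering $m\mapsto\pm m+j$, we have $\rho(p)=x$ and $\rho(q_m)=x_m$. Then $\rho$ maps $G_{-s}(I)$ isomorphically onto $\Gamma$.
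\end{prop}

\begin{proof}
Applying an element of $T$, assume that $v=x$. The labels of the $q_m$ have pairwise inner products in $\{0,\pm1\}$, so no two are equal or opposite. Their indices are therefore $1,2,3,4$ and one of $0,\infty$. The pairs of indices with $x_i\cdot x_j\in\{0,1\}$ are
\[
12,\quad 23,\quad 34,\quad 41,\quad 01,\quad 04,\quad \infty2,\quad \infty3.
\]
Hence the cyclic order is $01234$ or $\infty2143$, up to shift and reversal. Exchanging the last two coordinates fixes $x$ and turns the second order into the first. The final assertion follows from \eqref{edges} and the oddness of $\rho$.
\end{proof}

\section{Labeling the arcs of the icosahedron}

An \emph{arc labeling} assigns a vector $\ell(v,w)\in V$ to every ordered pair of adjacent vertices of $\Gamma$, subject to two conditions.
\begin{itemize}
\item[(L1)] For each $v$ there is a word $W(v)=a$ with $\ell(v,v_m)=v_{a_m}$ for all $m\in\mathbb{Z}_5$.
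\item[(L2)] If $u,v,w$ are pairwise adjacent, then $\ell(u,w)\cdot\ell(v,w)\in\{0,-1\}$.
\end{itemize}
The \emph{mirror image} $\bar a$ of a word is defined by $\bar a_m=-a_{-m}$. In each row of Table~\ref{words}, it replaces $j$ by $-j$ modulo 5. If $\ell$ is an arc labeling, then so is $\ell'(v,w)=\mu\,\ell(\mu v,\mu w)$. By \eqref{sym}, its words are $W'(v)=\overline{W(\mu v)}$.

\begin{prop}\label{rigid}
In an arc labeling, either $W(v)=C_1$ for all $v$, or $W(v)=C_4$ for all $v$.
\end{prop}

\begin{proof}
\emph{The relation between neighboring words.} Put $y=x_2$. Then
\[
\begin{array}{lll}
y_0=x_3,& y_1=x,& y_2=x_1,\\
y_3=(1,0,-1),& y_4=(0,1,-1),& y_\infty=(1,-1,0).
\end{array}
\]
The sets $M(i)=\{j: x_i\cdot y_j\in\{0,-1\}\}$ are as follows.
\[
\begin{array}{c|c|c|c|c|c|c}
i&0&1&2&3&4&\infty\\
\hline
M(i)&0,1,3&0,3,4&0,\infty&2,3&2,4,\infty&1,2,\infty
\end{array}
\]
For words $a,b$, write
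\[
a\to b\quad\text{if}\quad b_0\in M(a_3)\ \text{ and }\ b_2\in M(a_1).
\]
Table~\ref{arrows} lists this relation. For example, $A_1=12340$ requires $b_0\in\{2,4,\infty\}$ and $b_2\in\{0,\infty\}$, which leaves $B_2$ and $C_2$.

\begin{table}[ht]
\centering
$\begin{array}{|l|l||l|l|}
\hline
a&b&a&b\\
\hline
A_0,C_4&A_2\,A_3\,B_2\,C_4\,D_1&B_3&A_3\,D_2\\
A_1,C_0&B_2\,C_2&B_4,D_0&A_0\,B_0\,B_4\,C_1\,D_3\\
A_2&A_0\,A_1\,B_0\,C_1\,C_3&C_1&A_0\,A_4\,B_3\,B_4\,C_1\,C_2\,D_3\,D_4\\
A_3&A_0\,B_4\,C_1\,C_2\,D_3&C_2&A_0\,B_0\\
A_4&B_0\,C_0&C_3&A_2\,B_1\,C_4\,D_0\,D_2\\
B_0,D_4&A_0\,D_0&D_1&A_4\,B_4\,C_0\,C_2\,D_3\\
B_1&A_3\,B_2\,B_3\,D_1\,D_4&D_2&A_3\,B_2\\
B_2&A_2\,B_2\,C_4\,D_0\,D_1&D_3&A_1\,A_2\,B_1\,B_2\,C_3\,C_4\,D_0\,D_1\\
\hline
\end{array}$
\caption{All pairs $a\to b$.}
\label{arrows}
\end{table}

The common neighbors of $x$ and $y$ are $x_3=y_0$ and $x_1=y_2$, so (L2) gives $W(x)\to W(y)$. Transporting this by $T$, and applying it also to $\ell'$, we obtain
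\begin{equation}\label{step}
W(v)\to W(v_2),\qquad \overline{W(v)}\to\overline{W(v_3)}\qquad(v\in V).
\end{equation}
The maps $v\mapsto v_2$ and $v\mapsto v_3$ have order three.

\smallskip
\emph{A test for the words that occur.} Let $\mathcal W$ consist of the words $W(v)$ and their mirror images. Call $b$ a \emph{continuation} of $a$ if $a\to b\to e\to a$ with $b,e\in\mathcal W$, repetitions being allowed. We claim the following.
\begin{itemize}
\item[$(*)$] For each $a\in\mathcal W$ there are a continuation $b$ of $a$ and a continuation $b'$ of $\bar a$ such that neither $b_1=b'_1=1$ nor $b_4=b'_4=4$ holds.
\end{itemize}
By symmetry we may assume that $a=W(x)$. By \eqref{step}, the words $b=W(y)$ and $b'=W'(y)$ are continuations of $a$ and $\bar a$. Suppose that $b_m=b'_m=m$ for some $m\in\{1,4\}$. The vertex $w=y_m$ is fixed by $\mu$, so $\ell(y,w)=w=\ell(\mu y,w)$. But $y$, $\mu y=y_0$ and $w$ are pairwise adjacent, and $w\cdot w=2$. This contradicts (L2) and proves $(*)$.

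\smallskip
\emph{Elimination.} We now exclude words from $\mathcal W$, each together with its mirror image. At every step, ``successor'' and ``predecessor'' refer only to words not yet excluded. Note that $A_0$ and $C_1$ have 4 in position 4, while $A_0$ and $C_4$ have 1 in position 1.
\begin{enumerate}
\item $A_4,A_1$. Two arrows from $A_4$ lead to $A_0$, $B_2$, $C_2$ or $D_0$. None of these has an arrow to $A_4$, so $A_4$ has no continuation.
\item $D_2,D_3$. The predecessors $B_3,C_3$ of $D_2$ do not follow either of its successors $A_3,B_2$.
\item $B_1,B_4$. The only walk of length two into $B_1$ is $A_2\to C_3\to B_1$, and $B_1\not\to A_2$.
\item $B_0$. No successor of $D_0$ has an arrow to $B_0$. So the only possible continuation of $B_0=\overline{B_0}$ is $A_0$, contrary to $(*)$.
\item $D_0$. The successors of $D_0=\overline{D_0}$ are $A_0,C_1$, contrary to $(*)$.
\item $D_4,D_1$. The only successor of $D_4$ is $A_0$, its only predecessor is $C_1$, and $A_0\not\to C_1$.
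\item $C_0$. It has no predecessor.
\item $C_2,C_3$. The only successor of $C_2$ is $A_0$. The successors of $C_3$ are $A_2,C_4$ and its only predecessor is $A_2$. As $A_2\not\to A_2$, its only possible continuation is $C_4$. The pair $A_0,C_4$ violates $(*)$.
\item $A_2,A_3$. Both have just the successors $A_0,C_1$, contrary to $(*)$.
\item $B_3,B_2$. The word $B_3$ has no successor.
\item $A_0$. The only successor of $A_0$, and of $C_4$, is $C_4$. So $A_0$ has no continuation.
\end{enumerate}
Only $C_1$ and $C_4$ remain, and there is no arrow from either to the other. By \eqref{step}, $W(v)=W(v_2)=W(v_3)$ for all $v$. The pairs $\{v,v_2\}$ and $\{v,v_3\}$ are the 24 edges of the cuboctahedron, which form a connected graph. Hence $W$ is constant.
\end{proof}

\section{Construction on the sphere}

Put
\[
t(\beta)=\frac{1+4\cos\beta}{5},\qquad f(\beta)=t(\beta)^2+\bigl(1-t(\beta)^2\bigr)\cos144^\circ.
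\]
Since $f(36^\circ)=0.489\ldots>s=0.447\ldots$ and $f(72^\circ)=-s$, we can fix an angle $\beta$ with
\[
36^\circ<\beta<72^\circ,\qquad f(\beta)=s.
\]
For $p\in S$, let $R_p$ be the rotation through $\beta$ about the oriented axis $p$. Then $R_{-p}=R_p^{-1}$, and $R_{gp}=gR_pg^{-1}$ for every rotation $g$.

\begin{prop}\label{triangle}
If $p,q,w$ are pairwise adjacent in $G_{-s}(I)$, then
\[
(R_pw)\cdot(R_qw)=s.
\]
\end{prop}

\begin{proof}
We have $q=gp$, where $g$ is a rotation through $\pm144^\circ$ about $w$. Thus $R_qw=gR_pw$. Also $w\cdot R_pw=s^2+(1-s^2)\cos\beta=t(\beta)$. The inner product of $R_pw$ with its image under $g$ is therefore $f(\beta)=s$.
\end{proof}

\begin{prop}\label{period}
If $\rho$ is a labeling and $p\cdot q=-s$, then $\rho(R_p^{10}q)=\rho(q)$.
\end{prop}

\begin{proof}
Write $R=R_p$. Choose an icosahedron $I$ containing $p$ and $q$, and let $q_0,\dots,q_4$ be the neighbors of $p$ in $G_{-s}(I)$ in cyclic order; $q$ is one of them. For $n\in\mathbb{Z}$, put
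\[
L_n=\bigl(\rho(R^nq_0),\dots,\rho(R^nq_4)\bigr).
\]
By Proposition~\ref{pentagon}, applied to $R^nI$, exactly one entry of $L_n$ is orthogonal to $\rho(p)$. Let $k_n\in\mathbb{Z}_5$ be its position. We claim that for all $n$,
\begin{equation}\label{claim}
k_{n+1}-k_n=k_n-k_{n-1},\qquad L_{n+1}\text{ is a cyclic shift of }L_{n-1}.
\end{equation}

Since $I$ can be replaced by $R^nI$, it suffices to treat $n=0$. Both assertions are unaffected by symmetries of $V$ and by renumberings $m\mapsto\pm m+j$. We may therefore normalize as in Proposition~\ref{pentagon}, so that $\rho(p)=x$, $\rho(q_m)=x_m$, and $\rho$ identifies $G_{-s}(I)$ with $\Gamma$. For adjacent $u,w\in I$, define
\[
\ell(\rho(u),\rho(w))=\rho(R_uw).
\]
Condition (L1) is Proposition~\ref{pentagon} for the vertex $u$ of the icosahedron $R_uI$. Condition (L2) follows from Proposition~\ref{triangle} and \eqref{plus}. By Proposition~\ref{rigid}, $W(x)=W(-x)=a$, where $a$ is $C_1$ or $C_4$.

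The equality $W(x)=a$ says that $\rho(Rq_m)=x_{a_m}$. By \eqref{sym}, the point $-q_m$ has label $(-x)_{-m}$. So the equality $W(-x)=a$ says that
\[
\rho(-R^{-1}q_m)=(-x)_{a_{-m}}=-x_{\bar a_m},
\]
that is, $\rho(R^{-1}q_m)=x_{\bar a_m}$. The index sequences of $L_{-1},L_0,L_1$ are therefore
\[
2143\infty,\qquad 01234,\qquad 3\infty214,
\]
in this order or in the opposite one. The outer two are cyclic shifts of each other, and $(k_{-1},k_0,k_1)$ is $(-1,0,1)$ or $(1,0,-1)$. This proves \eqref{claim}.

Consequently, $k_n$ is an arithmetic progression in $\mathbb{Z}_5$, and $k_{10}=k_0$. Also, $L_{10}$ is a cyclic shift of $L_0$. This shift preserves the position of the unique entry orthogonal to $\rho(p)$, so $L_{10}=L_0$.
\end{proof}

We can now prove the theorem of \cite{VND}.

\begin{thm}
\[
\chi\Bigl(S^2\Bigl(\cos\frac{\pi}{10}\Bigr)\Bigr)\geq5,\qquad
\chi\Bigl(S^2\Bigl(\cos\frac{3\pi}{10}\Bigr)\Bigr)\geq5.
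\]
\end{thm}

\begin{proof}
If either inequality fails, Proposition~\ref{reduce} gives a labeling $\rho$. Choose $p,q$ with $p\cdot q=-s$ and put $d=\|q-R_p^{10}q\|$. Since $360^\circ<10\beta<720^\circ$, we have $d>0$. Both points have inner product $-s\neq0$ with $p$, so they are not antipodal, and $d<2$.

Every pair of points of $S$ at distance $d$ is the image of $(q,R_p^{10}q)$ under a rotation $g$, and so has the form $(gq,R_{gp}^{10}\,gq)$. By Proposition~\ref{period}, its two points have the same label. Any two sufficiently close points of $S$ are at distance $d$ from a common third point of $S$. Thus $\rho$ is locally constant, and hence constant. This contradicts $\rho(-p)=-\rho(p)\neq\rho(p)$.
\end{proof}

As $r_2<\sqrt2/2<r_1$ and $\chi(S^2(\sqrt2/2))=4$ \cite{Simmons,GZ}, we also recover the consequence noted in \cite{VND}.

\begin{cor}
The chromatic number of $S^2(r)$ is not a monotone function of $r$.
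\end{cor}

\section{Conclusion}

The angle of Section~4 is $\beta=37.66\ldots^\circ$. The difference $72^\circ-\beta\approx0.59935$ radians agrees with the third of the three rotation angles reported in \cite{VND}. Numerically, then, the points $R_uw$ form one of the three 120-point orbits that are added to the icosahedron in the 372-vertex graph. The authors of \cite{VND} found that their graph becomes 4-colorable when any orbit is deleted, so one copy of our configuration cannot give a contradiction. By Proposition~\ref{rigid}, however, it leaves at most two choices once the central icosahedron is labeled. Repeating it about one axis then does the work of the other two orbits, and Proposition~\ref{reduce} removes the need for a second graph.

The argument does not produce a 5-chromatic graph smaller than those of \cite{VND}, and it does not address the planar constructions of that paper. It also depends on the icosahedron having unit edges, and so applies only to these two radii.

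\end{document}
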